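\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{\bf From antimorphic pentagons to the integral foliated simplicial volume of a product of two surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.} We prove two results. $(a)$ Every closed oriented manifold $M$ covered by $\HH^2\times\HH^2$, and in particular every product of two closed oriented hyperbolic surfaces, has integral foliated simplicial volume $6\chi(M)$. This equals its simplicial volume. $(b)$ There are closed aspherical 4-manifolds whose stable integral simplicial volume equals their simplicial volume and is positive. Both equalities are known to fail for hyperbolic manifolds of dimension at least four. The proofs use a hyperbolic analogue of the description, by Bagchi and Datta, of a 12-vertex $S^2\times S^2$ in terms of two antimorphic icosahedra. The analogue is a complex of ideal 4-simplices, each of which is a pentagon in one factor and a pentagram in the other.

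\section{Introduction and Results}

The simplicial volume $\|M\|$ of a closed oriented manifold measures the size of its real fundamental cycles. It has two integral relatives, the integral foliated simplicial volume $\|M\|_F$ and the stable integral simplicial volume $\|M\|^\infty_\ZZ$ (see Section 2). They satisfy
\begin{equation}\label{chain}
\|M\|\le \|M\|_F\le \|M\|_\ZZ^\infty .
\end{equation}
The integral versions bound the $L^2$-Betti numbers (\cite{gr,sc}). This is the basis of Gromov's approach to his question whether $\|M\|=0$ forces $\chi(M)=0$ for aspherical $M$. It leads to the problem of deciding which aspherical manifolds give equality in (\ref{chain}).

Equality holds for aspherical manifolds of dimension two and three (\cite{lp,flps,flmq}). For hyperbolic manifolds of dimension at least four, both integral invariants are strictly larger than $\|M\|$ (\cite{ffm,flps}). As far as we know, no manifold of dimension at least four with $\|M\|>0$ was known to satisfy $\|M\|_F=\|M\|$.

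The natural test case is a product $M$ of two hyperbolic surfaces, for which Bucher-Karlsson \cite{bu} proved $\|M\|=6\chi(M)$. Integral cycles obtained from the product cell structure are much larger. Products of triangles give $\|M\|_F\le 24\chi(M)$, and the more economical chains on products of polygons found in \cite{bdds} have size about $13\chi(M)$.

Our starting point is a triangulation of a product of surfaces that ignores the product cells. Bagchi and Datta \cite{bd} describe a 12-vertex $S^2\times S^2$ by placing two icosahedra on one vertex set, so that distances one and two are interchanged. They call such a pair {\em antimorphic}. The five neighbours of a vertex of the first icosahedron form a facet; the pentagon they span there is a pentagram in the second. An antimorphism can be realized by Galois conjugation in $\QQ(\sqrt5)$ (see Section 3), and in this form the idea carries over to $\HH^2\times\HH^2$.

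\bigskip

\noindent {\bf Description of the complex {\boldmath $\FF$}\,:} Put $K=\QQ(\sqrt5)$, $\varphi=(1+\sqrt5)/2$ and $\OO=\ZZ[\varphi]$, and write $x\mapsto x'$ for the conjugation of $K$. The vertex set of $\FF$ is $P=K\cup\{\infty\}$. We regard $p\in P$ as the point $(p,p')$ of $\partial\HH^2\times\partial\HH^2$. Two vertices $a/b$ and $c/d$, written in lowest terms over $\OO$, are adjacent if $ad-bc$ is a unit. The simplices are the sets of pairwise adjacent vertices. The group $\PGL_2(\OO)$ acts on $\FF$. One facet is
$$\{\infty,\ 0,\ 1,\ \varphi,\ \varphi^2\}.$$
Its finite vertices form an exceptional sequence in the sense of Lenstra \cite{le}.

\bigskip

Let $\Theta$ be the cocycle used in \cite{bu}, which we recall in Section 3. We prove the following.

\begin{theo}\label{T1}
The complex $\FF$ is four-dimensional, and the link of each triangle is a hexagon. Every facet can be oriented so that $\Theta$ takes the value $2/3$ on it. The sum $z$ of these oriented facets is a $\PSL_2(\OO)$-invariant cycle. If $\Gamma\le \PSL_2(\OO)$ is torsion-free of finite index, then the number of $\Gamma$-orbits of facets is $6\chi(\Gamma\backslash(\HH^2\times\HH^2))$.
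\end{theo}

\begin{theo}\label{T2}
If $M$ is a closed oriented connected Riemannian manifold with universal cover $\HH^2\times\HH^2$, then $\|M\|_F=\|M\|=6\chi(M)$.
\end{theo}

\begin{coro}\label{C3}
For closed oriented surfaces of genera $g,h\ge2$, we have $\|\Sigma_g\times\Sigma_h\|_F=24(g-1)(h-1)$.
\end{coro}

\begin{theo}\label{T4}
Let $\Gamma\le\PSL_2(\OO)$ be torsion-free of finite index. Let $Y$ be the compact manifold obtained by truncating the cusps of $\Gamma\backslash(\HH^2\times\HH^2)$, and let $N$ be its double. Then $N$ is a closed aspherical $4$-manifold, and
$$\|N\|^\infty_\ZZ=\|N\|_F=\|N\|=6\chi(N)>0.$$
\end{theo}

\begin{remark}{\rm
A triangulated closed 4-manifold with $f_i$ faces of dimension $i$ satisfies $f_4=6\chi+2(f_1-3f_0)$. In a subdivision of a product, the diagonals of the squares make the last term large. In $\FF$, every vertex and every edge has an infinite amenable stabilizer. This explains why only the term $6\chi$ survives.}
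\end{remark}

\begin{remark}{\rm
Two of our tools have clear predecessors. Moving cycles between lattices of a Lie group is the method of L\"oh and Pagliantini \cite{lp}, which builds on \cite{bfs}. Neglecting amenable parts of a manifold by Rokhlin-type arguments is the method of \cite{flps,flmq}. Proposition \ref{P6} below is a version of the latter for ideal vertices.}
\end{remark}

\begin{remark}{\rm
We do not determine $\|\Sigma_g\times\Sigma_h\|^\infty_\ZZ$. The probability space used for Theorem \ref{T2} does not come from finite covers of $M$.}
\end{remark}

\section{Preliminaries}

Let $M$ be a closed oriented connected $n$-manifold with fundamental group $\Lambda$. Then $\|M\|$ and $\|M\|_\ZZ$ are the infima of the $\ell^1$-norms of its real and its integral fundamental cycles. The number $\|M\|^\infty_\ZZ$ is the infimum of $\|M'\|_\ZZ/d$ over all connected covers $M'\to M$ of finite degree $d$.

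A {\em standard $\Lambda$-space} is a standard Borel probability space $X$ with a measure preserving action of $\Lambda$. Consider the complex $L^\infty(X,\ZZ)\otimes_{\Lambda}C_*(\widetilde M;\ZZ)$. A chain $\sum f_i\otimes\sigma_i$, with the $\sigma_i$ in distinct orbits, has norm $\sum\int|f_i|$. Let $\|M\|^X$ be the infimum of the norms of the cycles homologous to an integral fundamental cycle. Then $\|M\|_F=\inf_X\|M\|^X$.

We use (\ref{chain}) and two further facts from \cite{lp,flps}. First, $\|\cdot\|_F$ is multiplicative under finite covers. Second, if $\Lambda$ is residually finite, then $\|M\|^\infty_\ZZ=\|M\|^{X}$ for $X$ the profinite completion of $\Lambda$.

Put $H=\HH^2\times\HH^2$ and $G=\PSL_2(\RR)^2$. From now on, $\Gamma$ is a torsion-free subgroup of finite index $\iota$ in $\PSL_2(\OO)$, embedded in $G$ by $\gamma\mapsto(\gamma,\gamma')$. The following facts can be found in \cite{vg}.

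The ring $\O O$ is principal and its units are the $\pm\varphi^n$. The group $\Gamma$ is an irreducible lattice in $G$, and the stabilizers $\Gamma_p$ of the points $p\in P$ are solvable. There is a $\Gamma$-invariant, locally finite family of open horoballs $B_p$, $p\in P$, with disjoint closures, such that $\Gamma$ acts cocompactly on $\widetilde Y=H\setminus\bigcup B_p$. Here $B_\infty=\{{\rm Im}\,w_1\cdot{\rm Im}\,w_2>t\}$ for a large $t$. The manifold $\widetilde Y$ and its boundary components $\partial B_p$ are contractible. Put $Y=\Gamma\backslash\widetilde Y$. Siegel's formula, with $\zeta_K(-1)=1/30$, gives
\begin{equation}\label{siegel}
\chi(Y)=\frac{\vol(\Gamma\backslash H)}{4\pi^2}=2\iota\,\zeta_K(-1)=\frac{\iota}{15}.
\end{equation}

\begin{prop}\label{P5}
$(a)$ A closed oriented manifold $M$ covered by $H$ has $\|M\|=6\chi(M)$.

$(b)$ The double $N$ of $Y$ has $\|N\|=12\chi(Y)$.
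\end{prop}

Part $(a)$ is the main result of \cite{bu}. Part $(b)$ combines three known results. The interior of $Y$ has simplicial volume $3\,\vol(\Gamma\backslash H)/2\pi^2=6\chi(Y)$ by \cite{ls}. This equals $\|Y,\partial Y\|$, because the boundary groups are amenable (\cite{kk}). Finally, simplicial volume is additive under gluing along $\pi_1$-injective boundary components with amenable fundamental groups (Gromov; see \cite{bb}).

An equivalence relation on a measure space is {\em hyperfinite} if, off a null set, it is an increasing union of Borel equivalence relations with finite classes. The orbit relation of an amenable action is hyperfinite (\cite{cfw}). We use this for two amenable actions (see \cite[Chapter 4]{zi}). One is the action of a discrete subgroup of $G$ on $G/B$, where $B$ is closed and amenable. The other is the action of $\Lambda$ on $X\times\Lambda/B$, where $B\le\Lambda$ is amenable.

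We also use Moore's theorem (\cite[Chapter 2]{zi}): every closed non-compact subgroup of $G$ acts ergodically on $G/\Gamma$.

\section{The icosahedron and the cocycle $\Theta$}

\noindent {\bf Antimorphism as conjugation\,:} The cyclic permutations of $(0,\pm1,\pm\varphi)$ are the vertices of a regular icosahedron. Two vertices are at distance one or two according as their inner product is $\varphi$ or $-\varphi$. The conjugates of these twelve points form another regular icosahedron. Since $\varphi'<0$, conjugation reverses the signs of these inner products, and so it is an antimorphism in the sense of \cite{bd}. Thus the vertices of the 12-vertex $S^2\times S^2$ may be thought of as pairs $(p,p')$, just like the vertices of $\FF$.

\bigskip

\noindent {\bf The cocycle\,:} Let $\overline H=\overline{\HH^2}\times\overline{\HH^2}$ be the product of the two closed discs. For $i=1,2$ and $u,v,w\in\overline H$, let $\pi\alpha_i(u,v,w)$ be the signed area of the geodesic triangle spanned by their $i$-th coordinates. On three distinct boundary points, $\alpha_i=\pm1$ records their cyclic order. Put
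$$\Theta(v_0,\dots,v_4)=\frac1{120}\sum_{s\in S_5}{\rm sgn}(s)\,\alpha_1(v_{s0},v_{s1},v_{s2})\,\alpha_2(v_{s2},v_{s3},v_{s4}).$$
This is the alternation of $\alpha_1\cup\alpha_2$. It is a bounded, alternating, $G$-invariant cocycle on $\overline H$.

Suppose $M=\Lambda\backslash H$ is closed, with $\Lambda\le G$. Then $\alpha_i$ represents $\omega_i/\pi$, where $\omega_i$ is the area form of the $i$-th factor. Orienting $M$ by $\omega_1\wedge\omega_2$, we get
\begin{equation}\label{vol}
\langle\Theta,[M]\rangle=\vol(M)/\pi^2=4\chi(M).
\end{equation}
On boundary points, the largest value of $\Theta$ is $2/3$ (\cite{bu}). Lemma \ref{L7} shows that a pentagon paired with a pentagram attains it.

\section{Chains with ideal vertices}

Let $M$ be a closed oriented aspherical triangulated 4-manifold with fundamental group $\Lambda$. Let $S$ be the vertex set of the lifted triangulation of $\widetilde M$. Let $X$ be a standard $\Lambda$-space on which $\Lambda$ acts freely. The points of $V_0=X\times S$ are the {\em finite vertices}. The {\em ideal vertices} form a standard Borel $\Lambda$-space $W$, equipped with an equivariant Borel map to $X$ with countable fibres.

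A {\em simplex} is a finite subset of a fibre of $V_0\sqcup W\to X$. Integrating the counting measures of the fibres over $X$ gives a $\Lambda$-invariant measure on the simplices of each dimension. An invariant Borel set of simplices is {\em tame} if it has a Borel fundamental domain for $\Lambda$.

Fix a Borel injection $V_0/\Lambda\to\RR$. As $\Lambda$ acts freely on $X$, it orders each fibre of $V_0$ totally, and these orders are invariant. The simplices that meet $V_0$ form a tame set: a fundamental domain consists of those whose first finite vertex lies in a fixed fundamental domain of $V_0$.

\begin{defn}{\rm
A {\em measured $k$-chain} is an invariant integer-valued Borel function $a$ on the oriented $k$-simplices which changes sign with the orientation, has tame support, and has finite {\em mass} $\|a\|$. The mass is the integral of $|a|$ over a fundamental domain of the support. For $k=5$, we also require the 4-faces of the support to form a tame set.}
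\end{defn}

Degenerate simplices count as zero, and null sets are ignored. The fibrewise boundary of a measured 5-chain $b$ is a measured 4-chain, and invariance of the measure gives $\|\partial b\|\le6\|b\|$.

Let $c$ be the measured chain which, in each fibre, is the sum of the positively oriented 4-simplices of $\widetilde M$. Suppose that $\psi\colon V_0\to W$ is an equivariant Borel map over $X$, and that the non-degenerate images of the 4-simplices of $c$ form a tame set. For $v_0<\dots<v_4$, the usual prism is $\sum_i(-1)^i[v_0,\dots,v_i,\psi v_i,\dots,\psi v_4]$. These prisms give a measured 5-chain $h$ with
\begin{equation}\label{prism}
\partial h=\psi c-c .
\end{equation}

\begin{prop}\label{P6}
Suppose that the orbit relation of $\Lambda$ on $W$ is hyperfinite. Let $mc-y=\partial b$, where $m\in\ZZ$ and $y$, $b$ are measured chains. Then $|m|\,\|M\|\le\|y\|$. If $m=\pm1$, then $\|M\|^X\le\|y\|$.
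\end{prop}

\section{Proofs}

\begin{lemma}\label{L7}
Let $v_0,\dots,v_4\in\partial\HH^2\times\partial\HH^2$ have distinct first coordinates in positive cyclic order, and distinct second coordinates. If the positive cyclic order of the second coordinates is $v_0,v_3,v_1,v_4,v_2$, then $\Theta(v_0,\dots,v_4)=2/3$. If it is $v_0,v_2,v_4,v_1,v_3$, then $\Theta(v_0,\dots,v_4)=-2/3$.
\end{lemma}

\noindent {\bf Proof.} Put $\beta_{ij}=\alpha_2(v_0,v_i,v_j)$. We have $\alpha_1(v_0,v_i,v_j)=1$ for $0<i<j$. So, in the first case, the 24 terms with $s2=0$ add up to
$$4(\beta_{12}-\beta_{13}+\beta_{14}+\beta_{23}-\beta_{24}+\beta_{34})=4(1+1+1-1+1+1)=16 .$$
The shift $i\mapsto i+1$ modulo 5 is even and preserves both cyclic orders. Hence each value of $s2$ contributes 16, and $\Theta=80/120$. In the second case, all values of $\alpha_2$ change sign. \hfill $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{T1}.} Primitive vectors representing two adjacent vertices form a basis of $\OO^2$. A vertex adjacent to both has unit coordinates in this basis. So $\PGL_2(\OO)$ acts simply transitively on the ordered triangles of $\FF$. An element of determinant $\delta$ multiplies $\Theta$, on tuples from $P$, by the sign of $\delta\delta'$. It therefore suffices to study the triangle $(\infty,0,1)$.

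The vertices of its link are the $x$ for which $x$ and $1-x$ are units. The norm of $1-x$ is $1-(x+x')+xx'$. So $(xx',\,x+x')$ is one of $(1,1)$, $(1,3)$, $(-1,-1)$, $(-1,1)$. The first pair has no real solution. The others give the six numbers
$$x_0=\varphi^{-1},\quad x_1=\varphi,\quad x_2=\varphi^2,\quad x_3=-\varphi,\quad x_4=-\varphi^{-1},\quad x_5=\varphi^{-2}.$$
The map $r(x)=1/(1-x)$ lies in $\PSL_2(\OO)$. It permutes $\infty,0,1$ cyclically and sends $x_i$ to $x_{i+2}$, with indices modulo 6. Modulo $r$, there are five pairs of the $x_i$, with differences
$$x_1-x_0=1,\quad x_2-x_1=1,\quad x_2-x_0=2,\quad x_3-x_1=-2\varphi,\quad x_3-x_0=-\sqrt5 .$$
Only the first two are units. Hence the link is the hexagon $x_0x_1\cdots x_5$, and $\FF$ has dimension four.

The points $\infty,0,1,\varphi,\varphi^2$ are in positive cyclic order. Their conjugates satisfy $\varphi'<0<(\varphi^2)'<1$. By Lemma \ref{L7},
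$$\Theta(\infty,0,1,x_1,x_2)=2/3 .$$
The points $\infty,0,\varphi^{-1},1,\varphi$ are also in positive cyclic order, and $(\varphi^{-1})'<\varphi'<0<1$. So $\Theta(\infty,0,\varphi^{-1},1,\varphi)=-2/3$, that is,
$$\Theta(\infty,0,1,x_0,x_1)=2/3 .$$
Applying $r$, we get $\Theta(\infty,0,1,x_i,x_{i+1})=2/3$ for all $i$.

Thus $z$ is well defined. It is invariant under $\PSL_2(\OO)$, and each element of $\PGL_2(\OO)$ sends it to $\pm z$. The part of $z$ containing our triangle is $\sum_i[\infty,0,1,x_i,x_{i+1}]$. Each tetrahedron $[\infty,0,1,x_i]$ cancels in its boundary. So $\partial z=0$.

Each ordered triangle extends to 12 ordered facets. Hence $\PGL_2(\OO)$ has 12 orbits of ordered facets, all free. The index of $\PSL_2(\OO)$ in $\PGL_2(\OO)$ is $|\OO^\times/\OO^{\times2}|=4$, so $\Gamma$ has $48\iota$ such orbits. Being torsion-free, $\Gamma$ acts freely on unordered facets. It has $48\iota/120=2\iota/5$ orbits of these, and this number is $6\chi(Y)$ by (\ref{siegel}). \hfill $\Box$

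\bigskip

\noindent {\bf Proof of Proposition \ref{P6}.} Write the orbit relation on $W$ as an increasing union of finite Borel equivalence relations $E_j$, and choose a Borel transversal for each $E_j$. Fix $s_0\in S$. Define a map $\pi_j\colon V_0\sqcup W\to V_0$ over $X$ as follows. It is the identity on $V_0$. If $w$ belongs to the transversal and lies over $x$, and $\lambda w$ is $E_j$-equivalent to $w$, put $\pi_j(\lambda w)=(\lambda x,\lambda s_0)$. This is well defined because the action is free. For each $\lambda$ and almost every vertex $v$, we have
\begin{equation}\label{asym}
\pi_j(\lambda v)=\lambda\pi_j(v)\quad\mbox{for all large } j .
\end{equation}

Let $F_5$ be a fundamental domain for the support of $b$. Let $F_4$ be one for the tame set consisting of the 4-faces of this support and the supports of $c$ and $y$. Restrict $b$ to $F_5$, push it forward by $\pi_j$, and take the sum of all $\Lambda$-translates. This gives a measured chain $b_j$ on $V_0$. Using $F_4$ in the same way, we get chains $c_j$ and $y_j$ from $c$ and $y$. Clearly $c_j=c$ and $\|y_j\|\le\|y\|$.

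Consider the pairs $(\sigma,\tau)$, where $\sigma\in F_5$ and $\tau$ is a 4-face of $\sigma$. Write $\tau=\lambda\tau_0$ with $\tau_0\in F_4$. Such a pair contributes the orbit of $\pm b(\sigma)\pi_j(\tau)$ to $\partial b_j$. Since $\partial b=mc-y$, it contributes the orbit of $\pm b(\sigma)\pi_j(\tau_0)$ to $mc-y_j$. The two contributions agree if $\pi_j(\lambda v)=\lambda\pi_j(v)$ for all $v\in\tau_0$. Let $F_{5,j}$ be the set of $\sigma\in F_5$ for which this fails on some face. By (\ref{asym}) and dominated convergence,
$$\|mc-y_j-\partial b_j\|\le 12\int_{F_{5,j}}|b|\longrightarrow0 .$$

Let $\varepsilon>0$, and choose $j$ with $\|mc-\partial b_j\|<\|y\|+\varepsilon$. Since $b_j$ has finite mass, it can be approximated in mass by bounded chains supported on finitely many $\Lambda$-orbits of subsets of $S$. So there is such a chain $b'$ with $\|mc-\partial b'\|<\|y\|+\varepsilon$.

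It remains to pass to singular chains. Listing the vertices of each simplex in increasing order is a chain map from oriented to ordered chains, and it preserves mass. As $\widetilde M$ is contractible, we can assign a singular simplex to each ordered tuple in $S$, equivariantly and compatibly with faces. This turns $mc-\partial b'$ into a cycle in $L^\infty(X,\ZZ)\otimes_\Lambda C_4(\widetilde M;\ZZ)$ of norm less than $\|y\|+\varepsilon$.

This cycle is homologous to the image of $mc$, which represents $m[M]$. Indeed, the standard chain homotopy between two orderings of the simplices of $c$ depends only on the order types, so it is measurable, bounded and invariant. This proves the second assertion. Integrating the coefficients over $X$ gives a real cycle representing $m[M]$, and proves the first. \hfill $\Box$

\bigskip

Let $C_*$ be the oriented integral chain complex of the full simplex on $P$. Triangulate $Y$, and choose a $\Gamma$-equivariant map $\kappa$ from the vertices of $\widetilde Y$ to $P$ which sends the vertices on $\partial B_p$ to $p$.

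\begin{lemma}\label{L8}
For $k\ge2$, the group $\Gamma$ acts freely on the $k$-simplices in $P$. For every $\Gamma$-module $A$, the map $\kappa$ induces an isomorphism
$$H_4(Y,\partial Y;A)\longrightarrow H_4(C_*\otimes_\Gamma A).$$
In particular, the group on the right is isomorphic to $A^\Gamma$.
\end{lemma}

\noindent {\bf Proof.} A M\"obius transformation fixing three points is trivial. So the stabilizer of a finite set of at least three points is finite, and hence trivial.

A transformation interchanging two points has order two, so $\Gamma$ contains none. The elements of $\Gamma$ fixing two given points of $P$ are simultaneously diagonalizable over $K$, with unit eigenvalues. They form a trivial or infinite cyclic group. Thus $C_k$ is a free $\Gamma$-module for $k\ge2$, and Shapiro's lemma gives ${\rm Tor}^\Gamma_j(C_1,A)=0$ for $j\ge2$.

Let $I$ be the kernel of the augmentation $\ZZ[P]\to\ZZ$. The complexes $C_*(\widetilde Y,\partial\widetilde Y)$ and $C_*/C_0$ both have homology $I$, concentrated in degree one. The map $\kappa$ collapses each boundary simplex to a vertex. So it defines a chain map from the first complex to the second, and this map induces the identity on $I$. Its mapping cone $D_*$ is therefore exact.

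We have $D_j=0$ for $j\le0$, the module $D_1$ is the sum of $C_1$ and a free module, and $D_j$ is free for $j\ge2$. Hence $D_{\ge2}$ is a free resolution of $D_1$, and
$$H_j(D_*\otimes_\Gamma A)={\rm Tor}^\Gamma_{j-2}(D_1,A)=0\quad\mbox{for } j\ge4 .$$
The long exact sequence of the cone gives the isomorphism. The last assertion is Poincar\'e--Lefschetz duality for the oriented manifold $Y$. \hfill $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{T2}.} By (\ref{chain}) and Proposition \ref{P5}, it suffices to show that $\|M\|_F\le6\chi(M)$. Both sides are multiplicative under finite covers. So we may assume that $M=\Lambda\backslash H$ with $\Lambda\le G$. Triangulate $M$, so that $S\subset H$.

Take $X=G/\Gamma$ with its invariant probability measure. An element $\lambda\ne1$ fixes $g\Gamma$ only if $g^{-1}\lambda g\in\Gamma$, and this happens only on a null set. After discarding a null set, the action of $\Lambda$ is free. Put
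$$W=\{(g\Gamma,\,gp): g\in G,\ p\in P\}.$$
This is a finite union of spaces $G/\Gamma_p$, so the orbit relation of $\Lambda$ on $W$ is hyperfinite.

Let $k\ge2$. By Lemma \ref{L8}, each $\Gamma$-orbit of $k$-simplices in $P$ gives a copy of $G$ in the space of $k$-simplices of $W$. This copy is tame, and its fundamental domain has measure
$$\vol(M)/\vol(\Gamma\backslash H)=\chi(M)/\chi(Y).$$
Put $A=L^\infty(\Lambda\backslash G,\ZZ)$. Choose representatives $\sigma_i$ of the $\Gamma$-orbits of $k$-simplices in $P$. To $\sum\sigma_i\otimes f_i$ we associate the chain in which the simplex $g\sigma_i$ over $g\Gamma$ has coefficient $f_i(\Lambda g)$. For $k=3,4,5$, this identifies $C_k\otimes_\Gamma A$ with the bounded measured $k$-chains on $W$ that involve finitely many $\Gamma$-orbits. The identification is compatible with boundaries. Moore's theorem gives $A^\Gamma=\ZZ$. By Lemma \ref{L8},
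\begin{equation}\label{cyclic}
H_4(C_*\otimes_\Gamma A)\cong\ZZ .
\end{equation}

Every vertex, finite or ideal, has a position in $\overline H$. For a measured 4-chain $a$, let $\langle\Theta,a\rangle$ be the integral of $a\Theta$ over a fundamental domain. Since $\Theta$ is a bounded invariant cocycle, this pairing vanishes on boundaries of measured 5-chains.

Let $y$ be the measured chain which equals $gz$ over $g\Gamma$. By Theorem \ref{T1}, it is a cycle in $C_4\otimes_\Gamma A$, and
\begin{equation}\label{mass}
\|y\|=6\chi(Y)\cdot\frac{\chi(M)}{\chi(Y)}=6\chi(M),\qquad \langle\Theta,y\rangle=\frac23\|y\|=4\chi(M).
\end{equation}

Next we move the vertices of $c$ to infinity. Define a $\Gamma$-equivariant Borel map $\rho\colon H\to P$ as follows. It sends $B_p$ to $p$, and it sends a relatively compact Borel fundamental domain of $\widetilde Y$ to $\infty$. Compact sets have finite image under $\rho$. Put
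$$\psi(g\Gamma,s)=(g\Gamma,\ g\rho(g^{-1}s)).$$
This is a well defined $\Lambda$-equivariant map $V_0\to W$.

\smallskip

\noindent {\sf Claim.} {\em $\psi c$ is a cycle in $C_4\otimes_\Gamma A$.}

\smallskip

The simplices of $\widetilde M$ have diameter at most some $R$. Let $\tau$ be one of them. If a vertex of $g^{-1}\tau$ lies in some $B_p$ at distance more than $R$ from $\partial B_p$, then $\rho$ collapses $g^{-1}\tau$ to $p$. Otherwise $g^{-1}\tau$ lies in a $\Gamma$-translate of a fixed compact set. So only finitely many $\Gamma$-orbits of simplices occur as non-degenerate images.

Now let $\sigma$ be a simplex in $P$ of dimension at least two. Its stabilizer is trivial, so all the $g^{-1}\tau$ which map onto $\sigma$ lie in one compact set, independent of $g$. The number of such $\tau$ is bounded uniformly in $g$, because $M$ is compact. Thus $\psi c$ has bounded coefficients, all sums involved are finite, and $\partial\psi c=\psi\partial c=0$. This proves the claim.

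\smallskip

By (\ref{prism}) and (\ref{vol}), we have $\langle\Theta,\psi c\rangle=\langle\Theta,c\rangle=4\chi(M)$. Comparing with (\ref{mass}), we see that $\Theta$ takes the same non-zero value on $\psi c$ and on $y$. By (\ref{cyclic}), these two cycles are homologous. Together with (\ref{prism}), this shows that $c-y$ is the boundary of a measured 5-chain. Proposition \ref{P6} now gives
$$\|M\|_F\le\|M\|^X\le\|y\|=6\chi(M).$$
\hfill $\Box$

\bigskip

\noindent {\bf Proof of Corollary \ref{C3}.} Apply Theorem \ref{T2}, noting that $\chi(\Sigma_g\times\Sigma_h)=4(g-1)(h-1)$. \hfill $\Box$

\bigskip

\noindent {\bf Proof of Theorem \ref{T4}.} The universal cover of $N$ is a tree of copies of $\widetilde Y$, which we call {\em pieces}. They are glued along contractible boundary components, which we call {\em walls}. So $N$ is aspherical. Also $\chi(N)=2\chi(Y)>0$.

We first check that $\Lambda=\pi_1(N)$ is residually finite. Let $v\in\OO^2$ represent $p\in P$. If $\gamma\in\Gamma\setminus\Gamma_p$, then $\det(\gamma v,v)\ne0$. So the reduction of $\gamma$ modulo a large integer $n$ lies outside the reduction of $\Gamma_p$. Now $\Lambda$ is the fundamental group of a graph of groups with two vertex groups $\Gamma$ and one edge group $\Gamma_p$ for each cusp. Reduction modulo $n$ maps it to the fundamental group of a finite graph of finite groups, which is virtually free. A given non-trivial reduced word stays non-trivial and reduced for large $n$. This proves residual finiteness.

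Let $X$ be the profinite completion of $\Lambda$, on which $\Lambda$ acts freely. Let $W$ be the product of $X$ and the set of walls. The stabilizers of walls are solvable, so the orbit relation on $W$ is hyperfinite.

The walls of each piece are identified with $P$, equivariantly for the stabilizer of the piece. Two distinct walls lie in at most one common piece. So, by Lemma \ref{L8}, $\Lambda$ acts freely on the finite sets of three or more walls of a single piece. The corresponding simplices of $W$ are therefore tame.

Triangulate $N$ by doubling the triangulation of $Y$. Using $\kappa$ in each piece gives an equivariant map $\psi\colon V_0\to W$, which sends a vertex on a wall to that wall. Let $e\in C_4\otimes_\Gamma\ZZ$ be the image under $\kappa$ of the relative fundamental cycle of $Y$. Then $\psi c$ consists of a copy of $\pm e$ in each piece, with the sign given by the orientation of the piece.

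By Lemma \ref{L8}, $e$ generates $H_4(C_*\otimes_\Gamma\ZZ)$. So $z$ is homologous to $me$ for some integer $m$. We have $m\ne0$, since $\Theta$ is positive on $z$.

Let $y$ consist of a copy of $\pm z$ in each piece, with the same signs as before. There are two $\Lambda$-orbits of pieces, so $\|y\|=12\chi(Y)$. By (\ref{prism}), $mc-y$ is the boundary of a measured 5-chain. Propositions \ref{P6} and \ref{P5} give
$$|m|\,\|N\|\le12\chi(Y)=\|N\| .$$
Hence $m=\pm1$. The second assertion of Proposition \ref{P6} now gives
$$\|N\|^\infty_\ZZ=\|N\|^X\le12\chi(Y)=\|N\| ,$$
and (\ref{chain}) completes the proof. \hfill $\Box$

\end{document}
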